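\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of the characterizations of mean equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Zhao proved that four properties of a continuous self-map of a compact metric space coincide: mean equicontinuity, equicontinuity in the mean, Weyl mean equicontinuity, and equality of the regionally proximal and Banach proximal relations. This note derives their theorem from two short compactness arguments, without invariant measures, minimal sets or equicontinuous factors.

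Their two further characterizations, in terms of the maximal equicontinuous factor, are recovered as well.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{dynamical system} $(X,T)$ we mean a continuous map $T$ of a non-empty compact metric space $(X,d)$ into itself. The map need not be injective, surjective or transitive.

Equicontinuity asks that nearby points stay close at all times. There are three common ways of asking this only on average. Write
\[
\bar d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy).
\]
The system is \emph{mean equicontinuous}, \emph{equicontinuous in the mean}, or \emph{Weyl (Banach) mean equicontinuous} if, respectively,
\[
\limsup_{n\to\infty}\bar d_n(x,y),\qquad
\sup_{n\ge1}\bar d_n(x,y),\qquad\text{or}\qquad
\limsup_{n\to\infty}\,\sup_{m\ge0}\bar d_n(T^mx,T^my)
\]
tends to $0$ uniformly as $d(x,y)\to0$.

The first notion goes back to Fomin \cite{F51}. Li, Tu and Ye \cite{LTY} introduced the third, and showed that in a mean equicontinuous system every regionally proximal pair is Banach proximal. For minimal systems, the first notion was identified with the third by Downarowicz and Glasner \cite{DG}, and with the second by Huang, Li, Thouvenot, Xu and Ye \cite{HLTXY}. Qiu and Zhao \cite[Theorems 3.8, 4.3 and 5.1]{QZ} removed the minimality assumption and proved the converse of the result of Li, Tu and Ye.

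The argument of \cite{QZ} first shows that orbit closures are uniquely ergodic, using the minimal case and the Auslander--Ellis theorem, and then applies the ergodic decomposition. For the converse it passes to the maximal equicontinuous factor, as described by Ellis and Gottschalk \cite{EG}, and disintegrates measures over that factor. Fuhrmann, Gr\"oger and Lenz \cite{FGL} independently obtained the equivalence with Weyl mean equicontinuity, for abelian group actions, through pointwise unique ergodicity of the product system. Cai, Kwietniak, Li and Pourmand \cite{CKLP} later gave a shorter proof of that equivalence, based on generic points of ergodic measures and on the continuity of empirical measures.

In this note all of these tools are avoided. We consider the set $K$ of limits of forward images of pairs whose distance tends to zero. A finite cover shows that if $\inf_n\bar d_n$ vanishes on $K$, then all three forms of mean equicontinuity hold (Lemma \ref{lem:cover}). Mean equicontinuity gives this hypothesis in one line (Theorem \ref{thm:three}). Equality of the two proximal relations gives it by pulling a pair back inside an $\omega$-limit set (Lemma \ref{lem:pull} and Theorem \ref{thm:QBP}). The same criterion handles the two remaining conditions of \cite[Theorem 4.3]{QZ}, which concern the maximal equicontinuous factor (Theorem \ref{thm:all}). Measures appear only for the one condition that is stated in terms of them.

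Several ingredients are borrowed. Cutting an orbit into blocks with small averages is the device of Katznelson and Weiss \cite{KW}, and its combination with compactness is familiar from the study of uniform hyperbolicity; see \cite{AAS}. For a homeomorphism, $K$ is simply the regionally proximal relation of $T^{-1}$. The easy half of Theorem \ref{thm:QBP} and the isometric quotient in Section 5 come from \cite{LTY}; see also \cite{FGL,H}. For group actions, the relation between Banach proximality and measure-theoretic isomorphism is treated in general in \cite{H}. What is new, as far as we know, is the reduction of the whole theorem to Lemmas \ref{lem:cover} and \ref{lem:pull}.

Section 2 fixes notation. Section 3 proves that the three notions agree, Section 4 treats the proximal relations, and Section 5 treats the maximal equicontinuous factor. No result from the papers above is used in the proofs.

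\section{Preliminaries}

Put $F=T\times T$ and $M=\diam(X)$. We often denote a pair by one letter, $p=(x,y)$, so that $d(p)=d(x,y)$ and $\bar d_n(p)=\frac1n\sum_{i<n}d(F^ip)$.

\subsection{Mean pseudometrics}
The Besicovitch and Weyl pseudometrics on $X$ are
\[
D(p)=\limsup_{n\to\infty}\bar d_n(p),\qquad
W(p)=\limsup_{n\to\infty}\,\sup_{m\ge0}\bar d_n(F^mp).
\]
Clearly $D\le W$. Since $|\bar d_n\circ F-\bar d_n|\le M/n$, both are invariant:
\[
D\circ F=D,\qquad W\circ F=W.
\]
Any pseudometric $\rho$ satisfies $|\rho(x,y)-\rho(x',y')|\le\rho(x,x')+\rho(y,y')$. Hence mean equicontinuity means that $D$ is continuous on $X\times X$, and Weyl mean equicontinuity means that $W$ is.

\subsection{Proximal relations}
A pair $p$ is \emph{proximal} if $\inf_{n\geq 1} d(F^np)=0$. It is \emph{Banach proximal} if $\{n:d(F^np)\ge\ep\}$ has Banach density zero for every $\ep>0$. We write $P$ and $BP$ for the sets of such pairs. Averaging the inequalities $\ep 1_{\{d\ge\ep\}}\le d\le\ep+M1_{\{d\ge\ep\}}$ along orbits gives
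\[
BP=\{p:W(p)=0\}.
\]
The \emph{regionally proximal relation} $Q$ and its time reversal $K$ are defined by
\begin{align*}
p\in Q&\iff p_k\to p\ \text{ and }\ d(F^{m_k}p_k)\to0
&&\text{for some pairs $p_k$ and $m_k\ge0$},\\
p\in K&\iff F^{m_k}p_k\to p\ \text{ and }\ d(p_k)\to0
&&\text{for some pairs $p_k$ and $m_k\ge0$}.
\end{align*}
Requiring $m_k\ge1$ would give the same $Q$, as $T$ is uniformly continuous. We have $BP\subset P\subset Q$. Also
\[
K=\bigcap_{\delta>0}K_\delta,\qquad\text{where }\
K_\delta=\overline{\bigcup_{m\ge0}F^m\{p:d(p)<\delta\}}.
\]
Each $K_\delta$ is compact and is mapped into itself by $F$, so the same holds for $K$.

The set $\omega(p)$ of limit points of the sequence $(F^np)$ is non-empty and compact, and $F\omega(p)=\omega(p)$. (If $F^{n_j}p\to q$, then any limit point of $F^{n_j-1}p$ is a preimage of $q$.)

\subsection{Factors and invariant measures}
This subsection is needed only in Section 5. The \emph{maximal equicontinuous factor} $\pi\colon(X,T)\to(Z,S)$ is the equicontinuous factor such that every factor map onto an equicontinuous system has the form $\psi\circ\pi$ with $\psi$ a factor map. Put $R_\pi=\{(x,y):\pi x=\pi y\}$. The map $\pi$ is \emph{Banach proximal} if $R_\pi\subset BP$.

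Let $\mu$ be a $T$-invariant Borel probability measure. Then $\pi$ is a \emph{measure-theoretic isomorphism} from $(X,\mu,T)$ to $(Z,\pi\mu,S)$ exactly when there is a Borel map $\sigma\colon Z\to X$ with $\sigma\pi x=x$ for $\mu$-a.e.\ $x$. Indeed, given $\sigma$, the maps $\pi$ and $\sigma$ are mutually inverse between the forward invariant Borel sets of full measure
\[
X_0=\{x:\sigma\pi T^nx=T^nx\text{ for all }n\ge0\},\qquad
Z_0=\{z:\sigma z\in X_0,\ \pi\sigma z=z\}.
\]

We also use two classical facts. First, an isometry $H$ of a compact metric space $Y$ into itself is onto, since a point at distance $r>0$ from $HY$ would have an $r$-separated orbit. Second, a continuous surjection $\phi\colon X\to Y$ of compact metric spaces has a Borel right inverse. To get one, take a continuous map $c$ from the Cantor set in $[0,1]$ onto $X$, and compose $c$ with the lower semicontinuous function $y\mapsto\min(\phi\circ c)^{-1}(y)$.

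\section{The three forms of mean equicontinuity}

We begin with the criterion on which the rest of the note depends.

\begin{lem}\label{lem:cover}
Suppose that $\inf_{n\ge1}\bar d_n(p)=0$ for every $p\in K$. Then for each $\ep>0$ there are $\delta>0$ and $N\ge1$ such that
\begin{equation}\label{eq:uniform}
\bar d_n(F^mp)\le\ep+\frac{NM}{n}
\qquad\text{whenever } d(p)<\delta,\ m\ge0,\ n\ge1.
\end{equation}
Consequently $(X,T)$ is Weyl mean equicontinuous, equicontinuous in the mean and mean equicontinuous.
\end{lem}

\begin{proof}
The open sets $\{\bar d_n<\ep\}$ cover the compact set $K$, so $K$ lies in $U=\bigcup_{n\le N}\{\bar d_n<\ep\}$ for some $N$. The compact sets $K_\delta\setminus U$ decrease to the empty set as $\delta\downarrow0$, so $K_\delta\subset U$ for some $\delta$.

Let $d(p)<\delta$. The whole orbit of $p$ lies in $U$. Thus every time $i\geq0$ starts a block of at most $N$ consecutive times $j$ over which $d(F^jp)$ has average less than $\ep$. Starting at $m$, place such blocks one after another. Those contained in $[m,m+n-1]$ contribute at most $\ep n$ to $\sum_{j=m}^{m+n-1}d(F^jp)$. Fewer than $N$ terms remain, each at most $M$. This proves \eqref{eq:uniform}.

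By \eqref{eq:uniform}, $d(p)<\delta$ implies $D(p)\le W(p)\le\ep$, and also $\bar d_n(p)<2\ep$ for all $n>NM/\ep$. After shrinking $\delta$, the last inequality holds for the finitely many other $n$ too, because each $\bar d_n$ is uniformly continuous.
\end{proof}

\begin{thm}\label{thm:three}
For any dynamical system, mean equicontinuity, equicontinuity in the mean and Weyl mean equicontinuity are equivalent.
\end{thm}

\begin{proof}
Each of the last two properties trivially implies the first. Suppose that $(X,T)$ is mean equicontinuous, so that $D$ is continuous. For $p\in K$, with $p_k$ and $m_k$ as in the definition of $K$,
\[
D(p)=\lim_k D(F^{m_k}p_k)=\lim_k D(p_k)=0 .
\]
So Lemma \ref{lem:cover} applies.
\end{proof}

In particular \eqref{eq:uniform} holds in every mean equicontinuous system, which is the uniform estimate of \cite[Theorem 5.3]{QZ}.

\section{Regional proximality and Banach proximality}

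The relation $Q$ concerns pairs that end up close, whereas $K$ concerns pairs that start close. The next lemma passes from one to the other.

\begin{lem}\label{lem:pull}
If $Q=BP$, then $K\subset BP$.
\end{lem}

\begin{proof}
Let $p\in K$ and fix $(u,v)\in\omega(p)\subset K$. Choose $x_k,y_k$ and $m_k$ with
\[
d(x_k,y_k)\to0\qquad\text{and}\qquad F^{m_k}(x_k,y_k)\to(u,v).
\]
Since $F\omega(p)=\omega(p)$, there are also $(u_k,v_k)\in\omega(p)$ with $F^{m_k}(u_k,v_k)=(u,v)$. Along a subsequence, $x_k$ and $y_k$ tend to a common point $z$, and $(u_k,v_k)\to(u',v')\in\omega(p)$.

Now $d(T^{m_k}x_k,T^{m_k}u_k)=d(T^{m_k}x_k,u)\to0$, so $(z,u')\in Q$. In the same way $(z,v')\in Q$. As $Q=BP$, we get
\[
W(u',v')\le W(z,u')+W(z,v')=0.
\]
Thus the compact invariant set $\omega(p)$ contains a proximal pair, and therefore meets the diagonal. Hence $p\in P\subset Q=BP$.
\end{proof}

\begin{thm}\label{thm:QBP}
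A dynamical system is mean equicontinuous if and only if $Q=BP$.
\end{thm}

\begin{proof}
If $Q=BP$, then $W$ vanishes on $K$ by Lemma \ref{lem:pull}, and Lemma \ref{lem:cover} applies.

Conversely, if the system is mean equicontinuous, then $W$ is continuous by Theorem \ref{thm:three}. For $p\in Q$, with $p_k$ and $m_k$ as in the definition of $Q$,
\[
W(p)=\lim_k W(p_k)=\lim_k W(F^{m_k}p_k)=0.
\]
So $Q\subset BP$, and the reverse inclusion always holds.
\end{proof}

\section{The maximal equicontinuous factor}

The four-way equivalence is now proved. We finish by adding the two conditions of \cite[Theorem 4.3]{QZ} that involve $\pi$.

\begin{thm}\label{thm:all}
For a dynamical system $(X,T)$ with maximal equicontinuous factor $\pi\colon(X,T)\to(Z,S)$, the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is mean equicontinuous;
\item $(X,T)$ is equicontinuous in the mean;
\item $(X,T)$ is Weyl mean equicontinuous;
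\item $BP=P=Q$;
\item $\pi$ is Banach proximal;
\item $\pi\colon(X,\mu,T)\to(Z,\pi\mu,S)$ is a measure-theoretic isomorphism for every $T$-invariant Borel probability measure $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1)--(4) are equivalent by Theorems \ref{thm:three} and \ref{thm:QBP}. Note that $K\subset R_\pi$ always holds, because $\pi$ is uniformly continuous and $(Z,S)$ is equicontinuous.

(5)$\Rightarrow$(1). Here $K\subset R_\pi\subset BP$, so Lemma \ref{lem:cover} applies.

(6)$\Rightarrow$(1). Let $p\in K$, and let $\lambda$ be a weak$^*$ limit point of the measures $\frac1n\sum_{i<n}\delta_{F^ip}$. It is $F$-invariant and carried by $R_\pi$. The average $\mu$ of its two marginals is $T$-invariant, so (6) gives a Borel map $\sigma$ such that $\sigma\pi$ is the identity almost everywhere for both marginals. Then $x=\sigma\pi x=\sigma\pi y=y$ for $\lambda$-a.e.\ $(x,y)$. Hence $\inf_n\bar d_n(p)\le\int d\dd\lambda=0$, and Lemma \ref{lem:cover} applies.

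(3)$\Rightarrow$(5). Let $Y$ be the metric space obtained from $(X,W)$ by identifying points at distance zero. The quotient map $\phi\colon X\to Y$ is continuous by (3), so $Y$ is compact. As $W$ is invariant, $T$ induces an isometry $H$ of $Y$. Therefore $\phi=\psi\circ\pi$ for a factor map $\psi$, and $R_\pi\subset\{W=0\}=BP$.

(3)$\Rightarrow$(6). Keep this notation and let $\mu$ be invariant. Take a Borel right inverse $s$ of $\phi$, and put $s_i=T^i\circ s\circ H^{-i}$. Then $s_i\phi T^ix=T^is\phi x$, so the invariance of $\mu$ gives
\[
a_i:=\int d(x,s_i\phi x)\dd\mu(x)=\int d(T^ix,T^is\phi x)\dd\mu(x).
\]
Since $W(x,s\phi x)=0$ for every $x$, bounded convergence yields
\[
\frac1n\sum_{i<n}a_i=\int\bar d_n(x,s\phi x)\dd\mu(x)\longrightarrow0.
\]
So we can choose $i_k$ with $\sum_k a_{i_k}<\infty$, and then $s_{i_k}\phi x\to x$ for $\mu$-a.e.\ $x$. Let $\sigma=\lim_k s_{i_k}\circ\psi$ where this limit exists, and let $\sigma$ be constant elsewhere. Then $\sigma$ is Borel and $\sigma\pi x=x$ for $\mu$-a.e.\ $x$.
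\end{proof}

\end{document}
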